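\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{\texttt{Secluded Path}}
\newcommand{\Cost}{\mathtt{Cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{Tight Degree Bounds for the Secluded Path Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{exposure} of a path is the number of nodes that lie on it or next to it. The \PP\ problem asks for an $s$--$t$ path of least exposure. Chechik, Johnson, Parter and Peleg showed that on unweighted undirected $n$-node graphs of maximum degree $\Delta$, the problem is polynomial for constant $\Delta$ and can be approximated within $\sqrt\Delta+3$. This paper strengthens both results and proves matching lower bounds.

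The problem is solved exactly in time $2^{O(\Delta)}n^{O(1)}$, improving on $\Delta^{\Delta}n^{O(1)}$. It is therefore polynomial for $\Delta=O(\log n)$, and this threshold is optimal unless $\mathrm{FPT}=\mathrm{W}[1]$. For larger degrees we give a polynomial algorithm of ratio $1+O(\sqrt{\Delta/\log n})$. Conversely, for degree bounds between $\log^{1+\epsilon}n$ and $2^{\log^{1-\epsilon}n}$, a polynomial algorithm of ratio $(\Delta/\log n)^{1/2-\epsilon}$ would solve 3-SAT on $m$ clauses in time $2^{O(m^{1-\eta})}$ for some $\eta>0$. Barring such a 3-SAT algorithm, the exponent $1/2$ is optimal, and for every $0\le\rho<1/2$ the time needed for ratio $\Delta^\rho$ is $2^{\Delta^{1-2\rho\pm o(1)}}n^{O(1)}$.
\end{abstract}

\section{Introduction}

\head{The problem.}
A message that travels along a path $P$ may be overheard by every node of the closed neighborhood $N[P]$. In the \PP\ problem, introduced by Chechik, Johnson, Parter and Peleg \cite{CJPP}, we are given a graph and two nodes $s,t$, and we seek an $s$--$t$ path that minimizes $|N[P]|$.

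The problem is difficult because distant parts of a path may share a neighbor, which is paid for only once. However, a shared neighbor is also a shortcut, and taking it exposes at most $\Delta$ further nodes. The maximum degree $\Delta$ thus limits how much sharing a good path can exploit. We ask how the complexity of the problem depends on $\Delta$.

\head{Related Work.}
It is shown in \cite{CJPP} that on unweighted undirected graphs, \PP\ can be solved in time $O(n^{\Delta+3})$ and approximated within $\sqrt\Delta+3$. The best exact bound known to us is $\Delta^\Delta n^{O(1)}$ (see \cite{FGKK}), which is polynomial for $\Delta=O(\log n/\log\log n)$. Johnson, Liu and Rabanca \cite{JLR} interpolate between the two algorithms. By remembering the last $h$ nodes of the path, which takes $\Delta^{O(h)}$ states per node, they obtain ratio $\lceil\sqrt{(\Delta+1)/(h+1)}\rceil$. In polynomial time this gives $1+O(\sqrt{\Delta\log\Delta/\log n})$. Other parameters, such as the exposure, the treewidth and the cliquewidth, are studied for this problem and its variants in \cite{FGKK,BFT,HT}.

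On the negative side, \cite{CJPP} rules out ratio $2^{\log^{1-\epsilon}n}$ unless NP has quasi-polynomial algorithms, by a reduction from \texttt{Red-Blue Set Cover}. That problem is NP-hard to approximate within $n^{1/(\log\log n)^{O(1)}}$ \cite{DS,DHK}, and is hard within a small polynomial factor under an average-case conjecture \cite{CMV}. The reduction creates nodes of very large degree, so it leaves open whether the exponent of $\sqrt\Delta$ can be lowered.

Our inapproximability proof starts from the construction of Dinur and Manurangsi \cite{DM} for 2-CSPs, whose labels are assignments to large random-like sets of clauses. They assume the Exponential Time Hypothesis, which two recent preprints refute \cite{OAI,Cla}. We assume only the \emph{weak ETH}, stated below and used for instance in \cite{Bar}. It is compatible with the new running time $2^{O(m/\sqrt{\log m})}$ for 3-SAT (as quoted in \cite{SS}).

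\head{Contributions.}
We first show that the exponent $1/2$ is optimal under the weak ETH. For degree bounds from $\log^{1+\epsilon}n$ to $2^{\log^{1-\epsilon}n}$, no polynomial algorithm has ratio $(\Delta/\log n)^{1/2-\epsilon}$ (Thm.~\ref{thm:hard}). The same follows for \texttt{Secluded Steiner Tree}, which contains the path problem.

We match this with an algorithm of ratio $1+7\sqrt{(\Delta+1)/h}$ and running time $2^{O(h)}n^{O(1)}$, for every $h\ge1$ (Thm.~\ref{thm:approx}). In polynomial time, it improves the ratio of \cite{CJPP} by a factor of order $\sqrt{\log n}$ and that of \cite{JLR} by a factor of order $\sqrt{\log\Delta}$, whenever $\Delta\ge\log n$.

We then locate the boundary of exact solvability. The problem can be solved in time $2^{O(\Delta)}n^{O(1)}$ (Thm.~\ref{thm:exact}). It is thus polynomial for degree $O(\log n)$, while a polynomial algorithm for degree $\omega(\log n)$ implies $\mathrm{FPT}=\mathrm{W}[1]$ (Lemma~\ref{lem:w1}).

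Two questions remain open. The first is whether ratio $\Delta^{1/2-\epsilon}$ is NP-hard; our assumption is stronger than that of \cite{CJPP}. (For polylogarithmic degrees, Thm.~\ref{thm:exact} excludes NP-hardness unless NP has quasi-polynomial algorithms.) The second is the best ratio for $\Delta=n^{\Omega(1)}$, where our bounds do not match.

\head{Preliminaries.}
Graphs are unweighted and undirected, $s\ne t$, and logarithms are to base 2. For a node set or path $X$, let $N[X]$ be its closed neighborhood in the input graph $G$, and let $\Cost(X)=|N[X]|$. We write $N_H[X]$ for the closed neighborhood in another graph $H$. Let $\OPT$ be the least cost of an $s$--$t$ path. Every connected set that contains $s$ and $t$ costs at least $\OPT$. A \emph{degree bound} is a function $d(n)$ computable in time $n^{O(1)}$.

The following branching argument is a variant of one by Fomin and Villanger \cite{FV}, which was applied to secluded problems in \cite{FGKK}.

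\begin{observation}\label{obs:explore}
Given a node set $A$ and a number $h$, there are at most $2^h$ sets $X\supseteq A$ such that $|N[X]|\le h$ and every component of $G[X]$ meets $A$. They can be listed in time $2^hn^{O(1)}$.
\end{observation}
\begin{proof}
Start with $X=A$. Repeatedly take an undecided node of $N[X]\setminus X$ and branch on whether it joins $X$ or is excluded for good. Abandon a branch when $|N[X]|>h$. All decided nodes lie in $N[X]$, so the depth is at most $h$.
\end{proof}

The \emph{weak ETH} states that there is no $\eta>0$ for which 3-SAT on $m$ clauses can be solved in deterministic time $2^{O(m^{1-\eta})}$. We use two published theorems.

\begin{theorem}[\cite{BS,Din}; see {\cite[Thm.~6]{DM}}]\label{thm:pcp}
There are constants $\theta>0$ and $B_0$, and a polynomial algorithm that maps a 3-CNF formula with $m$ clauses to a 3-CNF formula with $m\log^{O(1)}m$ clauses in which each variable occurs in at most $B_0$ clauses. A satisfiable formula is mapped to a satisfiable one. An unsatisfiable formula is mapped to a \emph{far} one, meaning that every assignment violates at least a $\theta$ fraction of its clauses.
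\end{theorem}

\begin{theorem}[Campbell et al.\ \cite{Growth}]\label{thm:growth}
Let $c\ge1$. If for every integer $r\ge1$, every subgraph of $H$ of radius at most $r$ has at most $cr$ nodes, then $H$ has treewidth at most $49c^2+30c$.
\end{theorem}

\section{Graphs of Unbounded Degree}

\head{Hardness of approximation.}
\begin{theorem}\label{thm:hard}
Assume the weak ETH. Let $0<\epsilon<1/2$, and let $d$ be a degree bound with
\[
\log^{1+\epsilon}n\;\le\; d(n)\;\le\;2^{\log^{1-\epsilon}n}
\]
for all large $n$. Then no polynomial algorithm approximates \PP\ within $(d(n)/\log n)^{1/2-\epsilon}$ on $n$-node graphs of maximum degree at most $d(n)$.
\end{theorem}

\begin{corollary}\label{cor:trade}
Assume the weak ETH, and let $0\le\rho<1/2$ and $0<\epsilon<1-2\rho$. No algorithm of ratio $\Delta^\rho$ runs in time $2^{O(\Delta^{1-2\rho-\epsilon})}n^{O(1)}$. In particular, no polynomial algorithm has ratio $\Delta^{\rho}$.
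\end{corollary}
\begin{proof}
Let $d(n)=\lceil(\log n)^{1/(1-2\rho-\epsilon)}\rceil$. On graphs of degree at most $d(n)$, such an algorithm is polynomial and has ratio $O\big((d(n)/\log n)^{\rho/(2\rho+\epsilon)}\big)$. The exponent is less than $1/2$, which contradicts Thm.~\ref{thm:hard} applied with a small enough constant.
\end{proof}

We prove Thm.~\ref{thm:hard} by way of monotone formulas. These have binary gates $\wedge,\vee$, and their leaves are variables, called \emph{labels}, or the constant false. Let $\wt(F)$ be the least number of true labels in a satisfying assignment of $F$ (or $\infty$ if there is none). Define the \emph{length} of a formula by
\[
\ell(\text{leaf})=1,\qquad \ell(F_1\wedge F_2)=\ell(F_1)+\ell(F_2),\qquad \ell(F_1\vee F_2)=2+\max\{\ell(F_1),\ell(F_2)\}.
\]
A disjunction of at most $2^b$ formulas is written as a balanced tree, so it adds at most $2b$ to the length. The next lemma adapts the supernode gadget of \cite{CJPP}.

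\begin{lemma}\label{lem:gadget}
Let $F$ be a monotone formula, not a single leaf, in which each label occurs at most $\mu$ times. Let $R,\Lambda\ge1$ be integers. In time polynomial in $|F|R\Lambda$ one can build a \PP\ instance with $O(|F|R\Lambda)$ nodes and maximum degree at most $\max\{\Lambda+\mu,R+3\}$, such that
\[
\min\{\Lambda,\;R\cdot\wt(F)\}\;\le\;\OPT\;\le\;R\cdot\wt(F)+4\ell(F).
\]
\end{lemma}
\begin{proof}
We first build a \emph{network} with an entry and an exit. An occurrence of a label becomes a single node, which is both entry and exit and is called a \emph{checkpoint} of that label. The constant false becomes two nonadjacent nodes. For $F_1\wedge F_2$, join the exit of the first network to the entry of the second. For $F_1\vee F_2$, add a new entry adjacent to both entries and a new exit adjacent to both exits. Let $s$ and $t$ be the entry and exit for $F$.

The network has maximum degree at most 3. By induction, its simple $s$--$t$ paths have at most $\ell(F)$ nodes, and a set of labels satisfies $F$ iff some such path meets only checkpoints of labels in that set.

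Now give each label $R$ \emph{observers}, each adjacent to all checkpoints of the label and to $\Lambda$ private leaves. A network path for a smallest satisfying set gives the upper bound. A path through an observer costs at least $\Lambda$. Every other $s$--$t$ path stays in the network and exposes the observers of at least $\wt(F)$ labels.
\end{proof}

To obtain a gap $g$ from this lemma, the degree $\Lambda$ must be about $g\cdot\ell(F)$. The exponent $1/2$ therefore calls for a gap almost as large as the length. We need a conjunction of many short tests that can all be passed with a few labels in the positive case, while in the negative case the number of labels needed is almost the number of tests.

\begin{lemma}\label{lem:reduction}
For every integer $J\ge2$ there is a constant $C$ such that the following holds. Let $\varphi$ be a 3-CNF formula with $m$ clauses and at most $B_0$ clauses per variable. Let $q\ge C$ and $k$ be integers with $q^C\le k\le2^{m/q^C}$. In time $2^{O(m/q)}$ one can build a number $L$ and a \PP\ instance with at most $2^{7m/q}$ nodes and maximum degree at most $C(m/q)k^{2J}$, such that

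(a) if $\varphi$ is satisfiable, then $\OPT\le5L$;

(b) if $\varphi$ is far, then $\OPT\ge3^{-J}k^{J-1}L$.
\end{lemma}

Throughout its proof, let
\[
r=2J(J+2),\qquad w=2^J4^r,\qquad z=q^{w+1},\qquad \gamma=q^{-3w},\qquad b=\lfloor 6m/q\rfloor,
\]
and let $C$ be large enough in terms of $J,\theta,B_0$. The hypotheses imply $m\ge q^C$.

We use sets of clauses $S_i$, indexed by $i\in\Z_k$. Let $V_i$ be the set of variables of $S_i$. For nonempty $I\subseteq\Z_k$, let $S_I=\bigcap_{i\in I}S_i$ and $V_I=\bigcap_{i\in I}V_i$. The variables of every clause in $S_I$ belong to $V_I$. Call $I$ \emph{small} if $1\le|I|\le w$.

\begin{claim}\label{cl:sets}
In time $2^{O(m/q)}$ one can find sets $S_i$ of size at most $2m/q$ such that, for any $z$ pairwise disjoint small sets $I_1,\dots,I_z$, at most $\gamma m$ clauses lie outside $S_{I_1}\cup\dots\cup S_{I_z}$.
\end{claim}
\begin{proof}
Put each clause in each $S_i$ independently with probability $1/q$. For a family $\mathcal I=(I_1,\dots,I_z)$ as above, let $U_{\mathcal I}$ be the number of uncovered clauses. The clauses are uncovered independently, each with probability at most $(1-q^{-w})^z\le e^{-q}\le\gamma/4$. There are at most $k^{wz}\le e^{\gamma m/4}$ families. Hence
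\[
\Phi=\sum_{\mathcal I}2^{U_{\mathcal I}-\lfloor\gamma m\rfloor}+\sum_i2^{|S_i|-\lfloor 2m/q\rfloor}
\]
has expectation at most $2(\sqrt e/2)^{\gamma m}+2(e^{5/4}/4)^{m/q}<1$. Any outcome with $\Phi<1$ is as required. The conditional expectation of each term is a product over the clauses and is easy to compute, so the method of conditional expectations finds such an outcome in the stated time.
\end{proof}

\head{The formula.}
A label is a pair $(i,\sigma)$, where $\sigma$ is an assignment to $V_i$ that satisfies $S_i$. Note that $|V_i|\le b$. The tests are indexed by cubes in $\Z_k$, as in the Gowers norms. For $\ba\in\Z_k^j$, let $Q(\ba)$ be the set of subset sums of its entries. Thus $Q(\emptyset)=\{0\}$ and $Q(\ba,e)=Q(\ba)\cup(e+Q(\ba))$.

For an assignment $\sigma$ to $V_{i+Q(\ba)}$, we define a formula $F(i,\ba,\sigma)$ by induction on $j$. The formula $F(i,\emptyset,\sigma)$ is the label $(i,\sigma)$ if $\sigma$ satisfies $S_i$, and is false otherwise. Next,
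\[
F(i,(\ba,e),\tau)=\Big(\bigvee_{\sigma\supseteq\tau}F(i,\ba,\sigma)\Big)\wedge\Big(\bigvee_{\sigma'\supseteq\tau}F(i+e,\ba,\sigma')\Big),
\]
where $\sigma$ and $\sigma'$ range over the extensions of $\tau$ to $V_{i+Q(\ba)}$ and to $V_{i+e+Q(\ba)}$, respectively. Finally, let
\[
F=\bigwedge_{i\in\Z_k}\;\bigwedge_{\ba\in\Z_k^J}\;\bigvee_\tau F(i,\ba,\tau).
\]

If $\psi$ satisfies $\varphi$, then the labels $(i,\psi|_{V_i})$ satisfy $F$, so $\wt(F)\le k$. For far formulas, the main step is to show that a small graph of locally consistent assignments must be sparse. As in \cite{DM}, two assignments are forced to agree by many disjoint paths between them. We find these paths by comparing return probabilities at different scales, an idea familiar from \cite{ABS}.

\begin{claim}\label{cl:sparse}
Let $\varphi$ be far, and let $Q\subseteq\Z_k$ with $1\le|Q|\le2^J$. Let $H$ be a nonempty graph with at most $k^{J+1}$ nodes. Each node is a pair $(i,\sigma)$, where $\sigma$ is an assignment to $V_{i+Q}$ that satisfies $S_{i+Q}$, and $i$ is called its \emph{color}. Suppose that adjacent nodes agree on their common variables, and that no two neighbors of a node have the same color. Then some node of $H$ has degree less than $k^{1/J}$.
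\end{claim}
\begin{proof}
Assume for contradiction that all degrees are at least $k^{1/J}$. Let $W^a(x,y)$ be the $a$-step transition probabilities of the simple random walk on $H$. For $a\ge1$, the walk ends in a given set of $\zeta$ colors with probability at most $\zeta k^{-1/J}$, as is seen from its last step.

\emph{Choosing a scale.} Let $p_a=\max_{x,y}W^a(x,y)/\deg y$. This sequence is nonincreasing, and $p_1\le1$. Degrees are at most $k$, so $p_a\ge1/\sum_y\deg y\ge k^{-(J+2)}$. Hence some $\nu\in\{1,4,\dots,4^{r-1}\}$ satisfies
\[
p_\nu\le k^{(J+2)/r}p_{4\nu}=k^{1/(2J)}p_{4\nu}.
\]
By reversibility, $W^{2a}(x,y)/\deg y=\sum_uW^a(x,u)W^a(y,u)/\deg u$. By Cauchy--Schwarz, the maximum defining $p_{4\nu}$ is therefore attained at a pair $(x,x)$. Let $X_0,\dots,X_{4\nu}$ be the walk from this $x$, conditioned on $X_{4\nu}=x$. Its distribution is invariant under time reversal.

\emph{Colors are hard to predict.} For $\nu\le h\le2\nu$ we have
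\begin{align*}
\Pr[X_\nu=y,\,X_h=u,\,X_{3\nu}=y']
&=\frac{W^\nu(x,y)\,W^{h-\nu}(y,u)\,W^{3\nu-h}(u,y')\,W^\nu(y',x)}{p_{4\nu}\deg x}\\
&\le k^{1/(2J)}\,W^\nu(x,y)\,W^{h-\nu}(y,u)\,W^\nu(x,y').
\end{align*}
Here we used $W^{3\nu-h}(u,y')\le p_\nu\deg y'$ and $\deg(y')W^\nu(y',x)=\deg(x)W^\nu(x,y')$. Put $\beta=k^{-1/(2J)}$. Summing the inequality, and reversing time when $h>2\nu$, gives two facts about a set $Z$ of at most $\zeta$ colors.
\begin{itemize}
\item[(P1)] If $Z$ is determined by $(X_\nu,X_{3\nu})$ and $\nu<h<3\nu$, then the color of $X_h$ lies in $Z$ with probability at most $\zeta\beta$.
\item[(P2)] If $Z$ is determined by $X_{3\nu}$, then the color of $X_\nu$ lies in $Z$ with probability at most $\zeta\beta$.
\end{itemize}

\emph{The two ends rarely conflict.} Say that nodes $(i,\sigma)$ and $(i',\sigma')$ \emph{overlap} if $i+Q$ meets $i'+Q$. Say that they \emph{conflict} if the set $E$ of common variables on which $\sigma$ and $\sigma'$ differ has more than $3\gamma m$ elements. By (P2) with $Z=i'+Q-Q$, the nodes $X_\nu$ and $X_{3\nu}$ overlap with probability at most $4^J\beta\le w^2\beta$.

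For each conflicting pair, fix a maximal family of pairwise disjoint small sets $I$ with $E\cap V_I=\emptyset$, and let $Y$ be its union. A clause that contains a variable of $E$ lies in none of these sets $S_I$, and there are more than $\gamma m$ such clauses. By Claim~\ref{cl:sets}, the family has fewer than $z$ members, so $|Y|\le wz$.

Suppose that $X_\nu$ and $X_{3\nu}$ conflict. Let $i_h$ be the color of $X_h$, and let $I=\bigcup_{\nu<h<3\nu}(i_h+Q)$. This set is small, since $2\nu2^J\le w$. A variable in $E\cap V_I$ would be assigned by each of $X_\nu,\dots,X_{3\nu}$, and would keep its value along every edge, contrary to the definition of $E$. So $E\cap V_I=\emptyset$, and by maximality $I$ meets $Y$. Thus some $i_h$ lies in $Y-Q$. By (P1), a conflict has probability at most $2\nu\cdot2^Jwz\beta\le w^2z\beta$.

Altogether, $X_\nu$ and $X_{3\nu}$ overlap or conflict with probability at most $2w^2z\beta$. This is at most $z^{-2}$, because $k\ge q^C$.

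\emph{Decoding.} Given $X_{2\nu}$, the nodes $X_\nu$ and $X_{3\nu}$ are independent and, by time reversal, identically distributed. So there is a distribution on nodes under which two independent samples overlap or conflict with probability at most $z^{-2}$. Taking $z$ samples, we find $z$ nodes no two of which overlap or conflict.

Give each variable the value assigned to it by one of these nodes, or an arbitrary value if there is none. By Claim~\ref{cl:sets}, all but $\gamma m$ clauses lie in the set $S_{i+Q}$ of one of the nodes. Such a clause is satisfied unless two of the nodes differ on one of its variables. The number of violated clauses is therefore at most
\[
\gamma m+B_0\binom z2\cdot3\gamma m\;\le\;2B_0z^2\gamma m\;=\;2B_0q^{2-w}m\;<\;\theta m .
\]
This contradicts the assumption that $\varphi$ is far.
\end{proof}

\begin{claim}\label{cl:sound}
If $\varphi$ is far, then $\wt(F)\ge3^{-J}k^J$.
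\end{claim}
\begin{proof}
Let $A$ be a set of labels that satisfies $F$. We may assume that $|A|\le k^{J+1}$. Let $A(i,\ba)$ be the set of assignments $\sigma$ for which $F(i,\ba,\sigma)$ is true, and let $M(\ba)=\sum_i|A(i,\ba)|$. Every member of $A(i,\ba)$ is the restriction of a label in $A$ with index $i$. Hence it satisfies $S_{i+Q(\ba)}$, and $M(\ba)\le M(\emptyset)=|A|$.

Fix $\ba\in\Z_k^j$ with $j<J$, and let $Q=Q(\ba)$. Build a graph $H$ on the $M(\ba)$ pairs $(i,\sigma)$ with $\sigma\in A(i,\ba)$, as follows. Consider an unordered pair of distinct colors $i,i'$ and an assignment $\tau$ to $V_{i+Q}\cap V_{i'+Q}$ that has extensions in both $A(i,\ba)$ and $A(i',\ba)$. Choose one extension on each side and join the two by an edge.

The edges between any two colors form a matching, and $2|E(H)|=\sum_{e\ne0}M(\ba,e)$. Claim~\ref{cl:sparse} applies to every nonempty subgraph of $H$, so $|E(H)|\le k^{1/J}M(\ba)$. Therefore
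\[
\sum_{e\in\Z_k}M(\ba,e)\;\le\;M(\ba)+2k^{1/J}M(\ba)\;\le\;3k^{1/J}M(\ba).
\]
Iterating this $J$ times gives $\sum_{\ba\in\Z_k^J}M(\ba)\le3^Jk|A|$. Since $F$ is true, each of the $k^{J+1}$ sets $A(i,\ba)$ with $\ba\in\Z_k^J$ is nonempty. Thus $k^{J+1}\le3^Jk|A|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\ell_j$ be the largest length of $F(i,\ba,\sigma)$ for $\ba\in\Z_k^j$. Then $\ell_0=1$ and $\ell_{j+1}\le2(2b+\ell_j)$, so $\ell_j+4b\le2^j(1+4b)$. Hence $\ell(F)\le L$, where $L=5\cdot2^Jbk^{J+1}$.

Within one test, the position of a subformula is given by a sequence of left and right choices at the conjunctions, together with its assignment, since all earlier assignments are restrictions of it. So $|F|=O(2^J2^bk^{J+1})$. Moreover, an occurrence of a given label is determined by $\ba$ and the $J$ choices, so each label occurs at most $2^Jk^J$ times.

Apply Lemma~\ref{lem:gadget} with $R=L/k$ and $\Lambda=k^JR$. The degree is at most $2\Lambda\le C(m/q)k^{2J}$, and the number of nodes is $2^b\cdot O(8^Jb^2k^{4J+1})\le2^{7m/q}$. If $\varphi$ is satisfiable, then $\OPT\le Rk+4L=5L$. If it is far, then Claim~\ref{cl:sound} gives $\OPT\ge3^{-J}k^JR=3^{-J}k^{J-1}L$.
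\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:hard}]
Let $J=\lceil1/\epsilon\rceil$, let $C$ be as in Lemma~\ref{lem:reduction}, and let $\eta=\epsilon/(8JC)$. Given a formula $\varphi$ produced by Thm.~\ref{thm:pcp}, with a large number $m$ of clauses, set
\[
q=\lceil m^\eta\rceil,\qquad n=2^{\lceil7m/q\rceil},\qquad \kappa=\frac{d(n)}{\log n},\qquad k=\big\lfloor(\kappa/C)^{1/(2J)}\big\rfloor .
\]
We have $\kappa\ge\log^\epsilon n\ge m^{\epsilon/2}$, so $k=\Omega(m^{\epsilon/(4J)})$, whereas $q^C=O(m^{\epsilon/(8J)})$. Also, $\log k\le\log d(n)=O(m^{1-\epsilon})=o(m/q^C)$. Hence the lemma applies.

Pad its graph with isolated nodes until it has $n$ nodes. Its degree is at most $C(m/q)k^{2J}\le d(n)$. The gap between cases (a) and (b) is $\Omega(k^{J-1})=\Omega(\kappa^{1/2-\epsilon/2})$, which exceeds $\kappa^{1/2-\epsilon}$. A polynomial algorithm with the latter ratio would distinguish the two cases in time $2^{O(m^{1-\eta})}$. By Thm.~\ref{thm:pcp}, this contradicts the weak ETH.
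\end{proof}

\subsection{Approximation}

\begin{theorem}\label{thm:approx}
For every $h\ge1$, \PP\ can be approximated within $1+7\sqrt{(\Delta+1)/h}$ in time $2^{O(h)}n^{O(1)}$.
\end{theorem}

The choice $h=\log n$ gives ratio $1+O(\sqrt{\Delta/\log n})$ in polynomial time. The choice $h=400\Delta^{1-2\rho}$ gives ratio $\Delta^\rho$ when $\Delta^\rho\ge2$. Together with Thm.~\ref{thm:exact}, this matches Cor.~\ref{cor:trade} for all $0\le\rho<1/2$.

As in \cite{CJPP,JLR}, we compute a shortest path under an additive upper bound on the cost, and analyze it by shortcutting an optimal path. The difference is that the pieces are limited by their number of low-degree neighbors, rather than by their length.

\begin{lemma}\label{lem:chop}
Let $P$ be a path in a graph $H$, and let $\lambda>0$. For some $a\le|N_H[P]|/\lambda$, the ends of $P$ are joined by a walk that consists of $a+1$ possibly empty subpaths $R_0,\dots,R_a$ of $P$ and at most $3a$ single nodes of $H$. The sets $N_H[R_j]$ are pairwise disjoint, and each has size at most $\lambda$.
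\end{lemma}
\begin{proof}
If $|N_H[P]|\le\lambda$, take $R_0=P$. Otherwise let $C$ be the shortest prefix of $P$ with $|N_H[C]|>\lambda$. Let $p$ be the last node of $P$ such that $N_H[p]$ meets $N_H[C]$, and choose $y\in C$ and $x\in N_H[y]\cap N_H[p]$. Let $R_0$ be the part of $C$ strictly before $y$. Follow $R_0$, then $y,x,p$ (omitting repetitions), and continue recursively with the part of $P$ after $p$. The neighborhood of that part avoids $N_H[C]$, so it is smaller than $N_H[P]$ by more than $\lambda$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:approx}]
Let $\alpha=\sqrt{(\Delta+1)/h}$ and $X=\alpha h$, so that $(\Delta+1)/X=\alpha$. Let $H$ be the subgraph induced by the nodes $v$ with $\Cost(v)\le X$. A \emph{piece} is either a single node of $G$, or a connected set $C$ in $H$ with $|N_H[C]|\le h$. Its weight is its cost in $G$. By Obs.~\ref{obs:explore} applied in $H$, all pieces can be listed in time $2^hn^{O(1)}$.

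Call two pieces adjacent if their union is connected. The algorithm finds a lightest sequence of successively adjacent pieces, from one that contains $s$ to one that contains $t$. It returns an $s$--$t$ path inside their union, whose cost is at most the total weight.

To bound this weight, apply Lemma~\ref{lem:chop} in $G$ to an optimal path, with $\lambda=X$. The single nodes weigh at most $3(\Delta+1)\OPT/X=3\alpha\,\OPT$. The costs of the subpaths sum to at most $\OPT$. Each nonempty subpath $R$ has $\Cost(R)\le X$, so it lies in $H$.

Apply the lemma again, in $H$, to each such $R$ with $\lambda=h$. For some $a\le\Cost(R)/h$, this replaces $R$ by at most $a+1$ pieces of weight at most $\Cost(R)\le X$ each, and at most $3a$ nodes of weight at most $X$ each. Together they weigh at most $\Cost(R)+4aX\le(1+4\alpha)\Cost(R)$. The total weight is thus at most $(1+7\alpha)\OPT$.
\end{proof}

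\section{Graphs of Logarithmic Degree}

In this section we show that exact solvability ends at degree $\Theta(\log n)$. We begin with the negative side.

\begin{lemma}\label{lem:w1}
Let $d$ be a degree bound such that $d(n)/\log n$ is nondecreasing and unbounded. If \PP\ is polynomial on $n$-node graphs of maximum degree at most $d(n)$, then $\mathrm{FPT}=\mathrm{W}[1]$.
\end{lemma}
\begin{proof}
We reduce from \texttt{Multicolored Clique} \cite{FHRV}, using its standard edge representation. The input is a graph on $N_0$ nodes with classes $U_1,\dots,U_k$, and we ask for a clique with one node in each class. Take a label $x_{uv}$ for every edge $uv$, and let
\[
F=\bigwedge_i\;\bigvee_{v\in U_i}\;\bigwedge_{j\ne i}\;\bigvee_{u\in U_j,\ uv\text{ an edge}}x_{uv}.
\]
A satisfying assignment selects nodes $v_i\in U_i$. Between every two classes $U_i$ and $U_j$, it must contain an edge at $v_i$ and an edge at $v_j$. Hence $\wt(F)\ge K=\binom k2$, with equality iff the clique exists. Each label occurs at most twice, and $\ell(F)=O(k^2\log N_0)$.

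Apply Lemma~\ref{lem:gadget} with $R=4\ell(F)+1$ and $\Lambda=(K+1)R$. Then $\OPT<\Lambda$ iff the clique exists. The graph has $N_0^{O(1)}$ nodes and degree at most $c_0k^4\log N_0$, for a constant $c_0$. Let $n_0(k)$ be the least $n\ge2$ with $d(n)\ge c_0k^4\log n$. Pad the graph with isolated nodes until it has at least $\max\{N_0,n_0(k)\}$ nodes. It then obeys the degree bound, so the clique problem is solved in time $(N_0+n_0(k))^{O(1)}$.
\end{proof}

\subsection{Polynomial-time algorithm}

\begin{theorem}\label{thm:exact}
\PP\ can be solved in time $2^{O(\Delta)}n^{O(1)}$. In particular, it is polynomial on graphs of maximum degree $O(\log n)$.
\end{theorem}

The dynamic program of \cite{CJPP} scans the path from $s$ to $t$ and stores its last $\Delta+1$ nodes, which may take $\Delta\log\Delta$ bits. We do not process the path in order. Instead, we group together the parts that expose the same nodes, and show that the groups form a graph of constant treewidth.

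Let $D=\Delta+1$, so that every node costs at most $D$. Define the constants $\omega=49\cdot35^2+30\cdot35$ and $c=19(\omega+3)$, which we make no attempt to optimize. A node set $B$ is \emph{compact} if $\Cost(B)\le cD$ and every component of $G[B]$ costs at least $D$.

\begin{lemma}\label{lem:count}
All compact sets can be listed in time $2^{O(\Delta)}n^{O(1)}$.
\end{lemma}
\begin{proof}
Let $B$ be compact. Start with $Y=\emptyset$. As long as some component $C$ of $G[B]$ has $|N[C]\setminus Y|>D/2$, add $N[C]$ to $Y$. This happens at most $2c$ times, and $|Y|\le cD$. By Obs.~\ref{obs:explore}, applied to all sets $A$ of at most $2c$ nodes, we can list $(n+1)^{2c}2^{cD}$ candidates that include the final $Y$.

Every component $C$ now has $|N[C]\cap Y|\ge D/2$. If $2^j\le|C|<2^{j+1}$, then $C$ contains a node of
\[
U_j=\{v:\ |N[v]\cap Y|\ge D/2^{j+2}\}.
\]
Since $\sum_v|N[v]\cap Y|\le|Y|D$, we have $|U_j|\le cD2^{j+2}$. At most $cD/2^j$ components have a size in this range. A set of at most $M$ elements has at most $(eM/a)^a$ subsets of size at most $a\le M$. So, given $Y$, a set $A\subseteq B$ with one node from each component can be found among
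\[
\prod_{j\ge0}\big(e\cdot4^{j+1}\big)^{cD/2^j}=2^{O(D)}
\]
candidates. Given $A$, Obs.~\ref{obs:explore} lists at most $2^{cD}$ candidates for $B$. We keep those that are compact.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $P$ be an optimal $s$--$t$ path with $\Cost(P)\ge D$. There are a tree $\mathcal T$ and compact sets $B_x\subseteq V(P)$, for $x\in\mathcal T$, with the following properties.
\begin{itemize}
\item[(T1)] Every $B_x$ contains $s$ and $t$, and every edge of $P$ lies inside some $B_x$.
\item[(T2)] For every $v\in V(G)$, both $\{x: v\in B_x\}$ and $\{x: v\in N[B_x]\}$ are connected (possibly empty) in $\mathcal T$.
\end{itemize}
\end{lemma}
\begin{proof}
Repeatedly cut off the shortest prefix of $P$ that costs at least $D$, and attach any remainder to the last part. This divides $P$ into \emph{chunks} $C_1,C_2,\dots$, each of cost between $D$ and $3D$. Let $\mathcal G$ be the graph on the chunks in which $C_i$ and $C_j$ are adjacent if $N[C_i]\cap N[C_j]\ne\emptyset$. Fix a chunk, and let $\mathcal B_r$ be the union of the chunks within distance $r$ of it in $\mathcal G$. We claim that
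\begin{equation}\label{eq:growth}
\Cost(\mathcal B_r)\le(8r+11)D .
\end{equation}

Let $C_i$ and $C_j$ be the first and last chunks of $\mathcal B_{r+1}$ along $P$. They are joined in $\mathcal G$ by a walk with at most $2r+2$ edges. Take the chunks of this walk, and for each of its edges one node common to the two closed neighborhoods. This gives a connected set $K\supseteq C_i\cup C_j$ with
\[
\Cost(K)\le(2r+3)\cdot3D+(2r+2)D=(8r+11)D .
\]
Together with the chunks before $C_i$ and after $C_j$, the set $K$ forms a connected set that contains $s$ and $t$. Those chunks are outside $\mathcal B_{r+1}$, so their neighborhoods lie in $N[P]\setminus N[\mathcal B_r]$. By optimality,
\[
\Cost(P)\le\Cost(P)-\Cost(\mathcal B_r)+\Cost(K),
\]
which proves Eq.~\eqref{eq:growth}.

Choose a maximal independent set of $\mathcal G$, whose members we call \emph{centers}. Assign every other chunk to an adjacent center. A \emph{cluster} is the union of a center and the chunks assigned to it. By Eq.~\eqref{eq:growth}, a cluster costs at most $19D$.

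Let $\mathcal K$ be the graph on the clusters in which two are adjacent if their closed neighborhoods meet. The centers of adjacent clusters are within distance 3 in $\mathcal G$. Distinct centers have disjoint neighborhoods, each of size at least $D$. By Eq.~\eqref{eq:growth}, a ball of radius $r\ge1$ in $\mathcal K$ therefore contains at most $24r+11\le35r$ clusters. By Thm.~\ref{thm:growth}, $\mathcal K$ has a tree decomposition $\mathcal T$ of width at most $\omega$.

Add the clusters of $s$ and $t$ to all bags, and let $B_x$ be the union of the clusters in bag $x$. It costs at most $19(\omega+3)D$, and each of its components contains a chunk, so it is compact. The ends of an edge of $P$ lie in equal or adjacent clusters, which gives (T1). A node lies in at most one cluster, which gives the first part of (T2). For the second part, the clusters whose closed neighborhoods contain $v$ are pairwise adjacent in $\mathcal K$. Their subtrees of $\mathcal T$ therefore intersect pairwise and have a connected union.
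\end{proof}

\subsubsection{The algorithm}
First use Obs.~\ref{obs:explore} to list the connected sets of cost at most $D$ that contain $s$. If some of them contain $t$, return an $s$--$t$ path inside the cheapest such set. From now on we may assume that $\OPT>D$.

Connectivity is enforced through parity. A \emph{$T$-join in $W$} is a set of edges of $G[W]$ whose nodes of odd degree are exactly those of $T$. Every $\{s,t\}$-join contains an $s$--$t$ path. The algorithm computes the smallest collection of triples $(B,T,f)$, with $B$ compact, $T\subseteq B$ and $0\le f\le n$, that is closed under two rules.
\begin{itemize}
\item[(R1)] If there is a $T$-join in $B$, that is, if every component of $G[B]$ contains an even number of nodes of $T$, derive $(B,T,\Cost(B))$.
\item[(R2)] From $(B,T,f)$ and $(B',T',f')$ with $T'\subseteq B$, derive
\[
\big(B,\;T\triangle T',\;f+f'-|N[B]\cap N[B']|\big),
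\]
provided that the last entry is at most $n$.
\end{itemize}
It then selects a derived triple $(B,\{s,t\},f)$ with least $f$. By Lemma~\ref{lem:count} and since $|B|\le cD$, there are $2^{O(\Delta)}n^{O(1)}$ possible triples. The closure takes time polynomial in this number.

\head{Analysis.}
With each derived triple $(B,T,f)$ we store a \emph{witness}, namely a set $W\supseteq B$ that contains a $T$-join and has $\Cost(W)\le f$. For (R1), take $W=B$. For (R2), take the union of the two witnesses $W$ and $W'$. The symmetric difference of their joins is a $(T\triangle T')$-join, and
\[
\Cost(W\cup W')=\Cost(W)+\Cost(W')-|N[W]\cap N[W']|\le f+f'-|N[B]\cap N[B']| .
\]
The witness of the selected triple thus contains an $s$--$t$ path of cost at most $f$, which the algorithm returns. It remains to show that $f\le\OPT$.

Take an optimal path $P$ and the tree $\mathcal T$ of Lemma~\ref{lem:tree}, rooted arbitrarily. Assign each edge of $P$ to one bag that contains it. For $x\in\mathcal T$, let $W_x$ be the union of the bags in the subtree of $x$. Let $T_x$ be the set of nodes that have odd degree in the edges assigned to this subtree. We show by induction that $(B_x,T_x,\Cost(W_x))$ is derived.

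Apply (R1) to $B_x$ and the edges assigned to $x$, and then merge the children $y$ of $x$ one at a time by (R2). The rule applies because $T_y\subseteq B_x$. Indeed, a node of $W_y\setminus B_x$ is neither $s$ nor $t$, and by (T2) both of its edges on $P$ are assigned to the subtree of $y$, so its degree there is even.

The last entry also remains exact. If $W$ is the union of $B_x$ and the sets $W_{y'}$ merged before $y$, then (T2) gives
\[
N[W]\cap N[W_y]=N[B_x]\cap N[B_y],
\]
so (R2) produces the value $\Cost(W\cup W_y)$. This completes the induction. At the root we have $W_x=V(P)$ and $T_x=\{s,t\}$, so a triple $(B_x,\{s,t\},\OPT)$ is derived. This proves Thm.~\ref{thm:exact}. \qed

\end{document}
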